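# Splitting methods of infinite order for analytic semigroups, and their optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct splitting methods for $x'=Ax+f(x)$ that use the flow of $A$ only at positive real times and converge faster than every power of the number of flows. Here $A$ generates any analytic semigroup, and $f$ is any bounded operator or any entire map bounded on bounded sets. The coefficients are universal. No commutator bound, regularity of the data or compatibility with boundary conditions is assumed. Accuracy $\varepsilon$ costs $\exp(O((\log\log 1/\varepsilon)^2))$ flows, and we prove that this is optimal up to the constant in the exponent. We also prove that splitting methods whose coefficients have positive real parts exist in every classical order.

## 1. Introduction

Bernier [2] showed that semigroups generated by inhomogeneous quadratic differential operators factor exactly into elementary flows. This gives splitting methods of infinite order that apply to irreversible equations. The argument rests on a finite-dimensional Lie algebra, and does not survive the addition of a general potential or nonlinearity. We determine how close to exact a splitting can be for a general parabolic problem.

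### Setting

Let $X$ be a complex Banach space and $0<\theta\le\pi/2$. An *analytic semigroup* is a family of bounded operators $e^{zA}$, defined for $z=0$ and for $|\arg z|<\theta$. It satisfies $e^{0A}=\mathrm{Id}$ and the semigroup law, is holomorphic in the open sector, and obeys $\|e^{zA}\|\le M$ for $|z|\le2$. Continuity at $0$ is not required.

Let $f:X\to X$ be holomorphic and bounded on bounded sets. A *solution* is a bounded function, continuous for $t>0$, such that
$$x(t)=e^{tA}x_0+\int_0^te^{(t-s)A}f(x(s))\,ds. \tag{1}$$
Let $\varphi_b$ be the local flow of $f$ at complex time $b$. A *splitting* is a map
$$S=e^{a_NA}\circ\varphi_{b_N}\circ\cdots\circ e^{a_1A}\circ\varphi_{b_1}\circ e^{a_0A}.$$

### Previous results

*Without commutator assumptions.* The best operator-norm rate we know of is that of the Trotter and Strang formulas, which is $1/N$ up to logarithms. See Cachia–Zagrebnov [5], Ichinose–Tamura–Tamura–Zagrebnov [10] and the survey [13].

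*High classical order.* With $a_j>0$ and real $b_j$ the order is at most two [14, 16]. Complex coefficients with positive real parts give order 14 [6, 9] and order 44 [4]. Beauchard, Busnot Laurent and Marbach [1] obtain every order with $a_j>0$ and unrestricted complex $b_j$. Their first open problem asks whether every order is possible with positive real parts. For unbounded $A$, classical orders are guaranteed only under conditions on commutators or domains. Boundary conditions and rough potentials typically violate these conditions and cause *order reduction*.

*Boundary conditions.* Corrected schemes restore low orders for parabolic problems; see [8] and the references in [3]. Bernier, Häberli and Vilmart [3] recently used correctors to reach every order for one-dimensional Schrödinger equations with smooth potentials. They state that arbitrarily high order remains open for parabolic problems with non-periodic boundary conditions.

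*Bounded generators.* Murota, Dai and Koczor [12] recently reached accuracy $\varepsilon$ with $\log^{2+o(1)}(1/\varepsilon)$ exponentials for bounded Hamiltonians, using backward time steps.

### New results

**Theorem 1.** *For every sufficiently large integer $K$ there are $a_0,\dots,a_N>0$ and $b_1,\dots,b_N\in\mathbb C$, depending only on $K$, with*
$$\sum a_j=1,\qquad \sum|b_j|\le2,\qquad N\le K^{100\log_2K},$$
*that have the following property. Let $x$ solve (1) on $[0,1]$ with $\|x(t)\|\le R$, and let $L\ge1$ bound $f$ on the ball of radius $M(R+1)+2$. If $K\ge K_0(\theta,M,R,L)$, then $S(x_0)$ is defined and*
$$\|S(x_0)-x(1)\|\le e^{-K}.$$
*In particular, for every bounded operator $B$ and all $K\ge K_0(\theta,M,\|B\|)$,*
$$\big\|e^{a_NA}e^{b_NB}\cdots e^{a_1A}e^{b_1B}e^{a_0A}-e^{A+B}\big\|\le e^{-K}. \tag{2}$$

The error is thus at most $\exp(-2^{\sqrt{\log_2N}/10})$, which is $O(N^{-p})$ for every $p$. This unusual rate has the correct form, even if the coefficients may be tailored to the problem.

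**Theorem 2.** *There are a self-adjoint operator $A\le0$ on a separable Hilbert space and an operator $B$ with $\|B\|=1$ that have the following property. Let $\kappa\ge1$ and $K\ge K_1(\kappa)$. If complex coefficients with $|a_j|\le\kappa\operatorname{Re}a_j$ and $\sum|b_j|\le e^{\sqrt K}$ satisfy (2), then*
$$N\ge K^{(\log_2K)/10}.$$

In particular, the polylogarithmic cost of [12] cannot be attained in this class of methods for analytic semigroups.

The $b_j$ of Theorem 1 need not have positive real parts. For classical order we can arrange this, which solves the open problem of [1].

**Theorem 3.** *Let $p\ge1$ and $\delta>0$. For all large $n$ there are $b_1,\dots,b_n\in\mathbb C$ with $|nb_j-1|<\delta$ such that, as formal series in noncommuting variables,*
$$e^{tb_nB}e^{tA/n}\cdots e^{tb_1B}e^{tA/n}=e^{t(A+B)}+O(t^{p+1}).$$

**Scope.** Estimate (2) covers $\Delta+V$ on $L^2(\Omega)$ for every open set $\Omega$ and every $V\in L^\infty$, with Dirichlet or Neumann conditions. With $X=C(\overline\Omega)$ and $\Omega$ smooth and bounded [11, Ch. 3], Theorem 1 covers reaction–diffusion equations with polynomial reactions. Time-independent Dirichlet data are included by subtracting their harmonic extension.

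This answers the question of [3] for these problems, without correctors, when order is measured against the total number of flows. Our coefficients depend on the target accuracy, so the methods are not repetitions of one fixed scheme. The constants are large, and we make no claim of practical efficiency.

**Complex coefficients are necessary.** The classical barrier has a quantitative form. Suppose that $a_j\ge0$, $\sum a_j=1$ and $b_j\in\mathbb R$. Let $U(t)$ be the sum of the $b_j$ with $a_0+\dots+a_{j-1}\le t$. The coefficients $c_w$ of the words $w$ in the formal product satisfy
$$2(c_{ABB}-c_{ABA}-c_{AAB}+c_{AAA})=\int_0^1(U(t)-t)^2dt\ge\sum\frac{a_j^3}{12}\ge\frac1{12(N+1)^2}.$$
The left side vanishes for $e^{A+B}$. Hence real coefficients cannot beat $N^{-2}$, already for the matrices of left multiplication on words of length at most three.

**Method.** We reduce Theorem 1 to a quadrature problem, and solve that problem by iterating one substitution rule. Such iteration is familiar from Suzuki's fractal formulas [16]. Our rule rescales $A$ and $f$ independently, and each application *doubles* the number of accurate terms in the expansion in powers of $f$.

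The lower bound is inspired by the bound for universal trees [7], and its counting step follows the usual inductive proof of the Sauer–Shelah lemma. Theorem 3 uses the control viewpoint of [1] and Sussmann's input symmetries [15].

## 2. Reduction to a quadrature problem

In Sections 2–4, $K$ is a large power of two. Put $\eta=2^{-K^2}$ and $\omega=e^{i\pi/K}$, and let $\Pi$ be the space of polynomials of degree less than $K^2$. We write $\lambda$ for Lebesgue measure on $[0,1]$ and $\|\nu\|$ for total variation. An *atomic measure* is a finite complex combination of Dirac masses.

Let $\Sigma=\{0\}\cup\{z\ne0:|\arg z|<1/K\}$ and
$$\Delta_m=\{s\in\Sigma^{m+1}:s_0+\dots+s_m=1\}.$$
On $\Delta_m$ we have $\sum|s_i|\le2$. A *face* of $\Delta_m$ is obtained by prescribing exactly which coordinates vanish. Each face is open in a complex affine space.

A *test function* is a symmetric function $F:[0,1]^m\to\mathbb C$ such that
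$$F(t_1,\dots,t_m)=\Phi(t_1,t_2-t_1,\dots,1-t_m)\qquad(t_1\le\dots\le t_m), \tag{3}$$
where $|\Phi|\le1$ on $\Delta_m$ and $\Phi$ is holomorphic on each face. For a measure $\nu$ on $[0,1]^m$, define the seminorm
$$[\nu]=\sup_F\Big|\int F\,d\nu\Big|\le\|\nu\|.$$
Test functions are symmetric, so we identify a measure with its symmetrization and write tensor products as commutative products.

**Proposition 4.** *There is an atomic measure $u$ on $(0,1)$ with at most $K^{98\log_2K}$ atoms such that $\|u\|\le2$ and*
$$[u^m-\lambda^m]\le2^{-K^2/2}\qquad(1\le m\le K).$$

**Proof of Theorem 1 from Proposition 4.** Take $K\ge1/\theta$. Put $\tau=1/K$, $R'=M(R+1)+1$ and $\varrho=K/(ML)$, and assume $\varrho\ge4e$. By Cauchy's estimate, $f$ is $L$-Lipschitz on the ball of radius $R'$.

Fix $y$ with $\|y\|\le R+1$. For $s\in\Delta_m$ and $\sum|\beta_i|\le\varrho$, set
$$\Psi(s,\beta)=e^{\tau s_mA}\varphi_{\tau\beta_m}\cdots e^{\tau s_1A}\varphi_{\tau\beta_1}e^{\tau s_0A}y.$$
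By the semigroup law, every intermediate value is a sum of $y$ and of the increments produced by the flows of $f$, each propagated by a single operator $e^{zA}$ with $|z|\le2$. A continuity argument bounds its norm by
$$M(R+1)+ML\tau\sum|\beta_i|\le R'.$$
So $\Psi$ is well defined, bounded by $R'$, and holomorphic when $s$ ranges over a face.

Let $\Phi_m(s)=\partial_{\beta_1}\cdots\partial_{\beta_m}\Psi(s,0)$, and define the $X$-valued function $F_m$ by (3). Cauchy's estimate on the polydisc of radius $\varrho/m$ gives
$$\|\Phi_m\|\le R'(m/\varrho)^m\le R'\,m!\,(e/\varrho)^m. \tag{4}$$

Let $w=\sum\beta_j\delta_{t_j}$ be atomic, with increasing $t_j$ and $\|w\|\le2$. Write $S_w(y)=\Psi(s,\beta)$, where $s$ lists the gaps between $0$, the $t_j$ and $1$. Then
$$S_w(y)=\sum_{m\ge0}\frac1{m!}\int F_m\,dw^m. \tag{5}$$
This is Taylor's formula in $\beta$. Indeed, the flow property and $e^{0A}=\mathrm{Id}$ show that $\partial_\beta^\alpha\Psi(s,0)$ is the value of $F_{|\alpha|}$ at the points $t_j$, each repeated $\alpha_j$ times.

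Apply (5) to $w=\frac1n\sum_{j=0}^{n-1}\delta_{j/n}$ and let $n\to\infty$. Each $F_m$ is bounded and is continuous off finitely many hyperplanes. By (4), the right side therefore tends to $\sum\frac1{m!}\int F_m\,d\lambda^m$.

The left side tends to $y(\tau)$, where $y(\cdot)$ is the solution starting at $y$. To see this, put $h=\tau/n$. The iterates satisfy
$$y_j=e^{jhA}y+\sum_{i<j}e^{(j-i)hA}\big(hf(y_i)+O(h^2)\big).$$
The values $y(jh)$ satisfy the same relation up to a uniform $o(1)$, because $e^{tA}$ and $y(t)$ are bounded and are norm continuous for $t>0$. The discrete Gronwall lemma gives the claim.

Now take $u$ from Proposition 4. Composing $F_m$ with linear functionals of norm one and using (4), we get
$$\|S_u(y)-y(\tau)\|\le R'\,2^{-K^2/2}\sum_{m=1}^K(e/\varrho)^m+2R'\sum_{m>K}(2e/\varrho)^m\le e^{-2K}$$
for $K\ge K_0$.

Let $S$ be the $K$-th iterate of $S_u$. By Gronwall's lemma, two solutions in the ball of radius $R'$ differ, over a time at most $1$, by at most $Me^{ML}$ times their initial difference. By induction on $j$, the solution started at time $j\tau$ from $S_u^j(x_0)$ exists up to time $1$ and stays within $jMe^{ML}e^{-2K}<1$ of $x$. The final error is at most $KMe^{ML}e^{-2K}\le e^{-K}$.

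The coefficients of $S$ satisfy $a_j>0$, $\sum a_j=1$, $\sum|b_j|=\|u\|$ and $N\le K^{1+98\log_2K}$. Rounding a general $K$ up to a power of two gives the stated bound on $N$. For (2), take $f=B$, $\|x_0\|\le1$ and $R=Me^{M\|B\|}$. ∎

## 3. Four lemmas

For $I=[x,x+h]\subset[0,1]$ and a measure $v$ on $(0,1)$, let $v_I$ be $h$ times the image of $v$ under $t\mapsto x+ht$. Thus $\lambda_I$ is Lebesgue measure on $I$, and $\|v_I\|=|I|\,\|v\|$.

**Lemma 5 (localization).** *Let $q\ge1$. Suppose each of the measures $\rho_1,\dots,\rho_r$ on $[0,1]$ restricts to a constant multiple of $\lambda$, possibly zero, on the interior of $I$. Then*
$$[v_I^q\,\rho_1\cdots\rho_r]\le|I|^q\,[v^q]\prod_{i=1}^r2\|\rho_i\|.$$

*Proof.* Integrating one variable of a test function against $\lambda$ replaces $\Phi$ by
$$\sum_is_i\int_0^1\Phi(\dots,s_{i-1},\xi s_i,(1-\xi)s_i,s_{i+1},\dots)\,d\xi.$$
This is holomorphic on faces and bounded by $2$. Hence $[v^q\lambda^j]\le2^j[v^q]$.

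Next, freeze some variables of a test function outside the interior of $I$, and rescale the other variables from $I$ to $[0,1]$. The resulting function corresponds to
$$\Phi(\dots,d+hs_0,\ hs_1,\dots,hs_{l-1},\ hs_l+d',\dots)$$
with fixed $d,d'\ge0$. This substitution maps each face into a face, so we again have a test function.

Write $\rho_i=c_i\lambda_I+\rho_i'$, where $\rho_i'$ vanishes on the interior of $I$, and expand the product. The two observations give the bound $|I|^q[v^q]\prod_i(2|c_i||I|+\|\rho_i'\|)$. ∎

Translating all variables by the same amount changes only the first and last gaps. Since $\sin(1/K)\ge1/(2K)$, we obtain the following fact.

**(T)** *If $t\in[d,1-d]^m$, then $z\mapsto F(t_1+z,\dots,t_m+z)$ extends holomorphically to $|z|<d/(2K)$, with modulus at most $1$.*

Cut each interval $[2^{-i-1},2^{-i}]$, $1\le i<K^2$, and its reflection about $1/2$, into $K^2$ equal *cells*. There are at most $2K^4$ cells. They cover $[\eta,1-\eta]$, and each cell $J$ lies at distance at least $K^2|J|$ from $\{0,1\}$. Let $\tau_y\nu$ denote the translate of a measure $\nu$ by $(y,\dots,y)$.

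**Lemma 6 (translation).** *Let $J$ be a cell and $\nu$ a measure on $J^m$. If a measure $\sigma$ on $[-|J|,|J|]$ annihilates $\Pi$, then*
$$\Big[\int\tau_y\nu\,d\sigma(y)\Big]\le\eta\,\|\nu\|\,\|\sigma\|.$$

*Proof.* By (T), the function $y\mapsto\int F\,d\tau_y\nu$ is holomorphic and bounded by $\|\nu\|$ for $|y|<K|J|/2$. For $|y|\le|J|$, it differs from its Taylor polynomial in $\Pi$ by at most $2(2/K)^{K^2}\|\nu\|\le\eta\|\nu\|$. ∎

The next lemma gives a step function that equals $1$ on an interval but is almost invisible to test functions.

**Lemma 7 (an invisible wave).** *Let $P=K^8$. There is a function $g$ on $[0,1]$, constant on each interval $(j/P,(j+1)/P)$, such that $|g|\le1$, $g=1$ on $(\frac12,\frac12+\frac1P)$, and*
$$[(g\lambda)^m]\le\eta\qquad(1\le m\le K).$$

*Proof.* Put $r=K^2$, $D=K^4$ and $Q=K^6$. For $|j|\le Q$ set
$$g=\omega^je^{-j^2/D^2}\quad\text{on }\Big(\frac12+\frac jP,\ \frac12+\frac{j+1}P\Big),$$
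and set $g=0$ elsewhere.

In $\int F\,d(g\lambda)^m$, write $t_i=\frac12+(j+d_i+y_i)/P$. Here $y\in[0,1)^m$, and $j,d_i$ are integers with $d_1=0$ and $|d_i|\le2Q$. The Jacobian is $P^{-m}$, and there are at most $P^{m-1}$ choices of $d$. It therefore suffices to prove, for fixed $d$ and $y$, that
$$\Big|\sum_{j\in\mathbb Z}\omega^{mj}G(j)\Big|\le P\eta.$$
Here $G(j)=H(j)$ if $j$ is *admissible*, meaning that all $|j+d_i|\le Q$, and $G(j)=0$ otherwise, where
$$H(z)=F\Big(\big(\tfrac12+\tfrac{z+d_i+y_i}P\big)_i\Big)\prod_ie^{-(z+d_i)^2/D^2}.$$

By (T), $H$ is holomorphic for $|z|<K^7/8$. In this disc, $|H|\le e^K$ when $|\operatorname{Im}z|\le D$. Cauchy's estimate gives
$$|H^{(r)}|\le e^Kr!\,D^{-r}\le e^KK^{-2r}\quad\text{on }[-Q,Q].$$

Let $\nabla$ be the forward difference. If $j,\dots,j+r$ are all admissible, then $|\nabla^rG(j)|\le e^KK^{-2r}$. Otherwise one Gaussian factor is at most $e^{-K^4/4}$ at all of these integers. In that case $|\nabla^rG(j)|\le2^re^{-K^4/4}$, which is smaller still.

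The sequence $\nabla^rG$ has at most $P$ nonzero terms, and $|\omega^m-1|\ge2/K$ for $1\le m\le K$. Summing by parts $r$ times bounds our sum by $(K/2)^rPe^KK^{-2r}\le P\eta$. ∎

**Lemma 8 (prescribing power sums).** *Let $n=K^{18}$, and let $x_j\in[j/n,(j+1)/n]$ for $0\le j<n$. Let $\Lambda>0$, and let $\sigma_1,\dots,\sigma_K$ be measures on $[0,1]$ with $\|\sigma_q\|\le\Lambda^q$. Then there are $z_j\in\mathbb C$ with $|z_j|\le2\Lambda$ such that*
$$\sum_jz_j^q\,p(x_j)=\int p\,d\sigma_q\qquad(p\in\Pi,\ 1\le q\le K).$$

*Proof.* By scaling, assume $\Lambda=1$. Let $\ell_i$, $0\le i<K^2$, be the orthonormal Legendre polynomials on $[0,1]$. They satisfy $|\ell_i|\le2K$, and Markov's inequality gives $|\ell_i'|\le4K^5$. Put $\psi_{q,i}(j)=\omega^{qj}\ell_i(x_j)$.

For an integer $|d|\le K$ and $\phi\in C^1$, summing over groups of $2K$ consecutive indices gives
$$\Big|\frac1n\sum_j\omega^{dj}\phi(x_j)-\mathbf 1_{d=0}\int_0^1\phi\Big|\le\frac{2K}n\|\phi'\|_\infty.$$
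Consequently,
$$\frac1n\sum_j\psi_{q,i}(j)=O(K^{-12}),\qquad\frac1n\sum_j\psi_{q,i}(j)\overline{\psi_{q',i'}(j)}=\mathbf 1_{(q,i)=(q',i')}+O(K^{-11}).$$

For $y=(y_{q,i})\in\mathbb C^{K^3}$ with $\|y\|_\infty\le K^{-11}$, set
$$\xi_j=\sum_{q,i}y_{q,i}\overline{\psi_{q,i}(j)},\qquad z_j=\omega^j(1+\xi_j).$$
Then $|\xi_j|\le2K^{-7}$, so $|z_j|\le2$ and $|(1+\xi_j)^q-1-q\xi_j|\le q^2|\xi_j|^2$. It follows that
$$\frac1{qn}\Big(\sum_jz_j^q\ell_i(x_j)-\int\ell_i\,d\sigma_q\Big)=y_{q,i}+\mathcal E_{q,i}(y),$$
where $\mathcal E$ is continuous and $\|\mathcal E(y)\|_\infty=O(K^{-12})$ with an absolute constant. For large $K$, the map $-\mathcal E$ sends the polydisc into itself. Brouwer's theorem gives a fixed point, at which all the required equations hold. ∎

## 4. A substitution rule that doubles the order

Suppose $v=u-\lambda$ is negligible up to tensor order $k$. Place copies of $v$ on disjoint intervals. Up to order $2k$ their errors simply add, because every mixed term contains some copy at most $k$ times. Halving the intervals repeatedly would make this sum tiny, but would create exponentially many intervals.

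We reproduce the effect of halving *all* intervals of length $h$ by halving only polynomially many of them, on which the measure is amplified. The wave $g$ hides the amplification. Figuratively, a few loud corrections replace many quiet ones.

### 4.1. The rule

We make the same construction in every cell. To describe it, rescale the cell to $[0,1]$. Put
$$n=K^{18},\qquad h_0=K^{-92},\qquad\mathcal H=\{2^{-l}h_0:0\le l<K^2\}.$$

**Windows.** Divide each interval $[j/n,(j+1)/n]$ into $2K^2$ equal slots, and assign two of them to each $h\in\mathcal H$. At the left end of each of these two slots, place an interval $W$ of length $Ph$, called a *window of level $h$*. Call one of the two windows *marked*. The windows are dyadic intervals with disjoint interiors.

Let $x_W$ be the midpoint of $W$, and let $I_W=[x_W,x_W+h]$. The copy of $g$ rescaled to $W$ equals $1$ on $I_W$.

**The partition.** Cut each window into $P$ equal intervals. Cut the rest of the cell into maximal dyadic intervals of length at most $h_0$. Call the resulting partition $\mathcal P$.

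If an interval of the second kind is shorter than $h_0$, its dyadic parent strictly contains a window. Hence all lengths in $\mathcal P$ belong to $\mathcal H$, and
$$\#\mathcal P\le h_0^{-1}+2nK^2(P+K^2).$$
For $h\in\mathcal H$, let $\mathcal D_h$ be the family of dyadic intervals of length $h$ that are contained in some member of $\mathcal P$. Then $\#\mathcal D_h\le1/h$.

**Amplitudes.** Fix $h\in\mathcal H$. Apply Lemma 8 with $\Lambda=h^{-1/2}$ and $\sigma_1=0$. It gives numbers $c_W$ for the marked windows of level $h$, with $|1+c_W|\le2h^{-1/2}$, such that
$$\sum_{W\text{ marked, of level }h}(1+c_W)^q\,p(x_W)=\sum_{I\in\mathcal D_h}p(\min I)\qquad(p\in\Pi,\ 2\le q\le K). \tag{6}$$
A second application, with $\Lambda=3nh^{-1/2}$, gives numbers $c_W$ for the unmarked windows such that
$$\sum_{W\text{ of level }h}c_W^q\,p(x_W)=0\qquad(p\in\Pi,\ 1\le q\le K). \tag{7}$$
All windows of level $h$ satisfy $|c_W|\le\Lambda_h:=6nh^{-1/2}$. Therefore
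$$\sum_W|c_W||W|\le12n^2P\sum_{h\in\mathcal H}h^{1/2}\le48K^{-2}\le1/K. \tag{8}$$

**Substitution.** Return to the original coordinates. Identities (6) and (7) hold in each cell, and (8) holds for the sum over all cells.

Take the partitions $\mathcal P$ of all cells together with the two end intervals of length $\eta$. Then halve $I_W$ in every marked window. This gives a partition $\mathcal Q$ of $[0,1]$ with at most $K^{97}$ members.

Write $g_W=(g\lambda)_W$. If $g_W$ has constant density on an interval $I\subset W$, denote this density by $\gamma_I$. For $I\in\mathcal Q$, put $\mu_I=1+c_W\gamma_I$ if $I$ lies in a window $W$, and $\mu_I=1$ otherwise. Define
$$\mathcal Ru=\sum_{I\in\mathcal Q}\mu_Iu_I.$$
The rule $\mathcal R$ depends only on $K$. It maps atomic measures on $(0,1)$ to atomic measures on $(0,1)$, and multiplies the number of atoms by at most $K^{97}$. By (8),
$$\|\mathcal Ru\|\le(1+1/K)\|u\|. \tag{9}$$

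### 4.2. Doubling

**Proposition 9.** *Let $u$ be atomic on $(0,1)$ with $\|u\|\le2$. Let $1\le k\le K/2$ and $\varepsilon\ge\eta$. If $[(u-\lambda)^m]\le\varepsilon$ for $1\le m\le k$, then*
$$[(\mathcal Ru-\lambda)^m]\le8^K\varepsilon\qquad(1\le m\le2k).$$

*Proof.* Put $v=u-\lambda$, so that $\|v\|\le3$. Then
$$\mathcal Ru-\lambda=\sum_{I\in\mathcal Q}\mu_Iv_I+\sum_Wc_Wg_W. \tag{10}$$
Call the summands of the first sum *blocks* and those of the second *waves*. Give a block the weight $6|\mu_I||I|$ and a wave the weight $2|c_W||W|$. By (8), the weights sum to at most $7$.

**Step 1: mixed terms.** Expand the $m$-th power of (10) into ordered products. By Lemma 5, the seminorm of a product is at most $\varepsilon$ times the product of its weights in each of two cases.

* Some block $\mu_Iv_I$ occurs between $1$ and $k$ times. All other factors restrict to multiples of $\lambda$ inside $I$, so the hypothesis on $v$ applies.
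* Some wave $c_Wg_W$ occurs, but no block inside $W$ does. All other factors vanish inside $W$, so Lemma 7 applies.

These products contribute at most $7^m\varepsilon$ in total.

Since $m\le2k$, the remaining products are exactly those of the following form. One block occurs at least $k+1$ times, and every other factor is the wave of the window containing that block. If $m\le k$ there are no such products, and we are done.

Assume now that $m>k$, so that $m\ge2$. A block outside the windows contributes $v_I^m$. A block $I\subset W$ contributes $E_I(c_W)$, where
$$E_I(c)=\sum_{q=k+1}^m\binom mq(1+c\gamma_I)^q\,c^{m-q}\,v_I^q\,g_W^{m-q}.$$
This is a polynomial in $c$ of degree at most $m$, and $E_I(0)=v_I^m$.

**Step 2: regrouping.** Write $I^-$ and $I^+$ for the two halves of $I$, and set
$$D_I=v_{I^-}^m+v_{I^+}^m-v_I^m,\qquad Y_W=\sum_{I\in\mathcal P,\ I\subset W}E_I,\qquad Z_W=E_{I_W^-}+E_{I_W^+}-E_{I_W}.$$
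The remaining products in one cell sum to
$$\sum_{I\in\mathcal P}v_I^m+\sum_W\big(Y_W(c_W)-Y_W(0)\big)+\sum_{W\text{ marked}}Z_W(c_W). \tag{11}$$

We have $\gamma_I=1$ for $I=I_W$ and $I=I_W^\pm$, and $k\ge1$. Hence $Z_W(c)$ is divisible by $(1+c)^2$. We can therefore write
$$Y_W(c)-Y_W(0)=\sum_{q=1}^mc^q\alpha_{W,q},\qquad Z_W(c)=\sum_{q=2}^m(1+c)^q\beta_{W,q}.$$
Setting $c=0$ gives
$$\sum_{q=2}^m\beta_{W,q}=D_{I_W}. \tag{12}$$

For $|c|\le2$, the binomial theorem bounds $\|Y_W(c)\|$ and $\|Z_W(c)\|$ by $2(11|W|)^m$. Cauchy's estimates on the circles $|c|=1$ and $|1+c|=1$ then give, at level $h$,
$$\|\alpha_{W,q}\|,\ \|\beta_{W,q}\|\le2(11Ph)^m.$$

**Step 3: the moment conditions.** Fix a cell, a level $h$, and one window $W_0$ of that level in the cell. For any other such window $W$, the measures $\alpha_{W,q}$ and $\beta_{W,q}$ are the translates of $\alpha_{W_0,q}$ and $\beta_{W_0,q}$ by $x_W-x_{W_0}$.

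Each of (6) and (7) says that a certain atomic measure on the cell annihilates $\Pi$. For $q\le m$, that measure has total variation at most $2n\Lambda_h^m$; here we use $1/h\le\Lambda_h^2$. Shift it by $-x_{W_0}$ and apply Lemma 6. Since $11Ph\Lambda_h\le1$, we obtain
$$\Big[\sum_{W\text{ of level }h}c_W^q\alpha_{W,q}\Big]\le4n\eta\qquad(1\le q\le m)$$
and, for $2\le q\le m$,
$$\Big[\sum_{W\text{ marked, of level }h}(1+c_W)^q\beta_{W,q}-\sum_{I\in\mathcal D_h}\tau_{\min I-x_{W_0}}\beta_{W_0,q}\Big]\le4n\eta.$$

Sum over $q$ and $h$, and use (12). We may replace (11) by
$$\sum_{I\in\mathcal P}v_I^m+\sum_{h\in\mathcal H}\sum_{I\in\mathcal D_h}D_I. \tag{13}$$
The total error, over all cells, is at most $2K^4\cdot K^2\cdot2K\cdot4n\eta=16K^{25}\eta$.

**Step 4: telescoping.** Expression (13) equals $\sum v_I^m$, taken over all dyadic subintervals of the cell of relative length $\eta h_0$. The intervals so obtained from all cells, together with the two end intervals, partition $[0,1]$. Each has length at most $\eta$. Since $m\ge2$, their total contribution has variation at most $3^m\sum|I|^2\le3^m\eta$.

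Altogether,
$$[(\mathcal Ru-\lambda)^m]\le7^m\varepsilon+16K^{25}\eta+3^m\eta\le8^K\varepsilon.\qquad∎$$

**Proof of Proposition 4.** Let $u_0$ consist of the Gauss quadrature rule with $K^2$ nodes on every cell and the midpoint rule on the two end intervals. It is a probability measure with at most $3K^6$ atoms. Lemma 6, with $\nu$ a Dirac mass, gives $[u_0-\lambda]\le6\eta$.

Put $u=\mathcal R^{\log_2K}u_0$. It has at most $3K^{6+97\log_2K}\le K^{98\log_2K}$ atoms. By (9), all the iterates have variation at most $2$. Applying Proposition 9 with $k=1,2,4,\dots,K/2$ gives
$$[(u-\lambda)^m]\le6\cdot8^{K\log_2K}\eta\qquad(1\le m\le K).$$
Finally, expand $u^m=(\lambda+(u-\lambda))^m$ and use Lemma 5 with $I=[0,1]$. For large $K$,
$$[u^m-\lambda^m]\le3^K\cdot6\cdot8^{K\log_2K}\,2^{-K^2}\le2^{-K^2/2}.\qquad∎$$

This completes the proof of Theorem 1.

## 5. The lower bound

We show that the times at which an accurate splitting applies $B$ must contain many different multiscale patterns.

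For an integer $q\ge1$, put
$$n=2^q,\qquad\rho=e^{10n},\qquad m=10n^2,\qquad\sigma_d=\rho^{3(d-n-1)}\quad(1\le d\le n).$$
A length has *rank $d$* if it lies in $[\sigma_d/\rho,\ \sigma_d\rho]$. Lengths of different ranks differ by a factor of at least $\rho$.

For $E\subset\{1,\dots,n\}$, define a word $w(E)$ as follows. The word $w(\emptyset)$ is empty. If $d=\max E$, then $w(E)$ is the concatenation of $w(E\setminus\{d\})$, the letter $d$, and $w(E\setminus\{d\})$. For example,
$$w(\{1,2,5\})=(1,2,1,5,1,2,1).$$
A set $\mathcal T\subset\mathbb R$ *realizes* $E$ if it contains $2^{|E|}$ increasing points whose successive differences have the ranks listed in $w(E)$.

**Lemma 10.** *A nonempty set $\mathcal T$ with $|\mathcal T|<\rho$ realizes at most $|\mathcal T|$ sets $E$.*

*Proof.* We use induction on $|\mathcal T|$. A single point realizes only $\emptyset$. Otherwise, cut $\mathcal T$ at a largest gap between consecutive points, and let $\gamma$ be the length of this gap. Let $\mathcal F_1$ and $\mathcal F_2$ be the families realized by the two parts. All distances in $\mathcal T$ are less than $\rho\gamma$.

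Suppose $\mathcal T$ realizes a set $E\notin\mathcal F_1\cup\mathcal F_2$. One difference in the realization crosses the cut, so its length lies in $[\gamma,\rho\gamma)$. Its rank $d$ is determined by $\gamma$ alone, and no distance in $\mathcal T$ has higher rank. Hence $d=\max E$, and this difference is the middle one. It follows that $E\setminus\{d\}\in\mathcal F_1\cap\mathcal F_2$.

The number of realized sets is therefore at most
$$|\mathcal F_1\cup\mathcal F_2|+|\mathcal F_1\cap\mathcal F_2|=|\mathcal F_1|+|\mathcal F_2|\le|\mathcal T|.\qquad∎$$

**Proof of Theorem 2.** Let $\phi(s)=2^{-m}(e^{-s}-e^{-2s})^m$. By the binomial theorem, $\phi(s)=y^{\mathsf T}e^{-sD}x$. Here $D=\operatorname{diag}(m,m+1,\dots,2m)$, and $x,y$ are the unit vectors with entries
$$x_i=\Big(2^{-m}\binom mi\Big)^{1/2},\qquad y_i=(-1)^ix_i\qquad(0\le i\le m).$$

Let $|E|=q$, and write $w(E)=(d_1,\dots,d_{n-1})$. On $\mathbb C\oplus(\mathbb C^{m+1})^{n-1}\oplus\mathbb C$, define
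$$A_E=0\oplus(-D/\sigma_{d_1})\oplus\cdots\oplus(-D/\sigma_{d_{n-1}})\oplus0.$$
Let $B_E$ send each summand to the next by the maps $x,\ xy^{\mathsf T},\dots,xy^{\mathsf T},\ y^{\mathsf T}$, and send the last summand to zero. Then $\|B_E\|=1$. Let $(A,B)$ be the Hilbert direct sum of these pairs over all $q$ and $E$.

Given $K$, take the largest $n=2^q$ with $61n^3\le K$. Suppose that (2) holds. Put $t_j=\operatorname{Re}(a_0+\dots+a_{j-1})$ and $\mathcal T=\{t_1,\dots,t_N\}$. We claim that $\mathcal T$ realizes every $E$ with $|E|=q$. To prove this, we compare the matrix entries from the first summand to the last.

By Duhamel's expansion, this entry of $e^{A_E+B_E}$ is
$$\int_{0<r_1<\dots<r_n<1}\ \prod_{i=1}^{n-1}\phi\Big(\frac{r_{i+1}-r_i}{\sigma_{d_i}}\Big)\,dr.$$
We have $\phi\ge0$ on $[0,\infty)$ and $\phi\ge20^{-m}\ge e^{-3m}$ on $[1,2]$. Restrict the integral to $r_1<1/2$ and $r_{i+1}-r_i\in[\sigma_{d_i},2\sigma_{d_i}]$. This shows that the entry is at least
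$$\tfrac12\big(e^{-3m}\rho^{-3n}\big)^n=\tfrac12e^{-60n^3}.$$

The same entry of the splitting is a sum, over $j_1\le\dots\le j_n$, of the terms
$$b_{j_1}\cdots b_{j_n}\prod_{i=1}^{n-1}\phi(s_i/\sigma_{d_i}),\qquad s_i=\sum_{j_i\le j<j_{i+1}}a_j,$$
each divided by a product of factorials. Here $\operatorname{Re}s_i=t_{j_{i+1}}-t_{j_i}$ and $|s_i|\le\kappa\operatorname{Re}s_i$. For $\operatorname{Re}s\ge0$ we have
$$|\phi(s)|\le\min(1,\ |s|,\ e^{-\operatorname{Re}s})^m.$$

If $\mathcal T$ does not realize $E$, then in every term some $\operatorname{Re}s_i/\sigma_{d_i}$ lies outside $[1/\rho,\rho]$. The corresponding factor has modulus at most $(\kappa/\rho)^m$. Since $K<488n^3$, for $K\ge K_1(\kappa)$ the whole entry has modulus at most
$$e^{n\sqrt K}\kappa^{10n^2}e^{-100n^3}\le e^{-99n^3}.$$
The two entries then differ by more than $e^{-61n^3}\ge e^{-K}$. This contradicts (2) and proves the claim.

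Lemma 10 now gives
$$N\ge\min\Big\{\rho,\binom nq\Big\}=\binom nq\ge(n/q)^q.$$
Since $q=\frac13\log_2K+O(1)$, we conclude that $\log_2N\ge(\frac19-o(1))(\log_2K)^2$. ∎

## 6. Every classical order with positive real parts

The idea is to treat $A+B$, rather than $A$, as the drift of a control system. A scaling symmetry then makes the control arbitrarily small.

**Proof of Theorem 3.** Work in the free complex associative algebra on $A,B$, modulo words of length greater than $p$. Put $H=A+B$. For $\alpha,\beta\ne0$, the substitution $(H,B)\mapsto(\alpha H,\beta B)$ defines an automorphism $\pi_{\alpha,\beta}$.

Let $\mathfrak n$ be the span of the brackets $\operatorname{ad}_{Z_1}\cdots\operatorname{ad}_{Z_j}B$ with $j\ge0$ and $Z_i\in\{H,B\}$. It is an ideal of the nilpotent Lie algebra generated by $H$ and $B$.

For a step function $w:[0,T]\to\mathbb C$, solve $U_w'=(H+wB)U_w$ with $U_w(0)=1$. Put
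$$\mathcal E(w)=e^{-TH}U_w(T)\in\exp\mathfrak n.$$
Variation of constants gives
$$\mathcal E(w)^{-1}\,d\mathcal E(w)\,\dot w=\int_0^T\dot w(t)\,U_w(t)^{-1}BU_w(t)\,dt.$$
As $\dot w$ ranges over step functions, the range of this map is
$$V(w)=\operatorname{span}\{U_w(t)^{-1}BU_w(t):0\le t\le T\}.$$
Call $w$ *regular* if $V(w)=\mathfrak n$. Extending $w$ to a longer interval can only enlarge $V(w)$.

**Step 1: regular controls exist.** Choose $T$ and $w$ with $\dim V(w)$ maximal. No extension enlarges $V(w)$. Therefore $U_w(T)V(w)U_w(T)^{-1}$ contains
$$e^{-t_1\operatorname{ad}(H+c_1B)}\cdots e^{-t_j\operatorname{ad}(H+c_jB)}B$$
for all $t_i\ge0$ and $c_i\in\mathbb C$. It then contains every coefficient of this polynomial in $(t,c)$, and hence all of $\mathfrak n$. So $w$ is regular.

**Step 2: some regular control has $\mathcal E(w)=1$.** Suppose $w$ is regular and $\mathcal E(w)=1+Y$ modulo degrees greater than $m$, where $Y$ is homogeneous of degree $m\ge1$. Every word of $Y$ in the letters $H,B$ contains between $1$ and $p$ letters $B$. If $\zeta$ is a primitive $(p+1)$-th root of unity, it follows that $\sum_{j=0}^p\pi_{1,\zeta^j}Y=0$.

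Concatenate the controls $w,\zeta w,\dots,\zeta^pw$. The result is regular. Modulo degrees greater than $m$, its endpoint is
$$e^{(p+1)TH}+\sum_{j=0}^p\pi_{1,\zeta^j}Y=e^{(p+1)TH}.$$
After at most $p$ such operations, we have a regular $w$ with $\mathcal E(w)=1$.

**Step 3: scaling.** Let $[0,T]$ be the domain of this $w$, and put $w_0(t)=\beta w(Tt)$ on $[0,1]$. Then $U_{w_0}(t)=\pi_{1/T,\beta/T}U_w(Tt)$. So $w_0$ is regular and $\mathcal E(w_0)=1$. Choose $\beta>0$ so small that $\|w_0\|_\infty<\delta/2$.

**Step 4: discretization.** Let $d=\dim\mathfrak n$. By regularity, there are step functions $w_1,\dots,w_d$ such that the map
$$G(z)=\log\mathcal E(w_z)\in\mathfrak n,\qquad w_z=w_0+\sum z_iw_i,$$
has invertible differential at $0\in\mathbb C^d$. Also $G(0)=0$. Fix a small closed ball about $0$ on which $G$ is a diffeomorphism onto its image and $\|w_z\|_\infty<\delta$. Set
$$b_j(z)=\frac{1+w_z(j/n)}n,\qquad G_n(z)=\log\big(e^{-H}e^{b_n(z)B}e^{A/n}\cdots e^{b_1(z)B}e^{A/n}\big).$$

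The map $G_n$ is continuous. It takes values in $\mathfrak n$, because $A\equiv H$ modulo $\mathfrak n$. The Lie product formula, applied on each interval where all the $w_i$ are constant, shows that $G_n\to G$ uniformly on the ball. By invariance of the Brouwer degree, $G_n$ has a zero in the ball for all large $n$.

At this zero, the product equals $e^{A+B}$ through degree $p$, and $|nb_j-1|<\delta$ for every $j$. ∎
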